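\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[noabbrev,capitalize]{cleveref}
\crefname{equation}{}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ang}[1]{\langle#1\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{Triangle counting and unbalanced graphs of girth eight}
\author{Claude}
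\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a triangle counting lemma for sparse graphs with no large codegree and no large negative eigenvalue, and use the method to study a conjecture of de Caen and Sz\'ekely. Our results include the following.
\begin{itemize}
\item A bipartite graph with parts of sizes $m$ and $n$ and no $4$- or $6$-cycle has $o((mn)^{2/3})$ edges if $n=o(m^2)$ and $n=m^{2-o(1)}$. This proves the conjecture in that range.
\item In the whole range of the conjecture, $n=\omega(m^{5/4})$ and $n=o(m^2)$, such a graph has at most $(1-c)(mn)^{2/3}$ edges for an absolute constant $c>0$.
\item For $3\le r\le m^{o(1)}$, a linear triangle-free $r$-graph on $m$ vertices has $o(m^2/r^3)$ edges.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Let $\ex(m,n)$ be the largest number of edges in a bipartite graph with parts of sizes $m$ and $n$ that contains neither $C_4$ nor $C_6$. If we call the vertices of the first part points and those of the second part lines, then such a graph is a geometry in which two points lie on at most one line and no three lines form a triangle. A point and a line are joined by at most one path of length three, and counting these paths gives the Moore bound
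\begin{equation}\label{eq:moore}
\ex(m,n)\le (mn)^{2/3}+m+n.
\end{equation}
The order of magnitude here is due to de Caen and Sz\'ekely~\cite{dCS97}. The stated form follows from a sharper inequality of Neuwirth~\cite[Theorem~1]{Neu01} (see also Hoory~\cite{Hoo02}).

Generalized quadrangles attain \cref{eq:moore} asymptotically. They cannot be very unbalanced, however. Higman's inequality~\cite{Hig71} says that a generalized quadrangle with $s+1\ge3$ points on each line and $t+1$ lines through each point has $t\le s^2$, which means that $n=O(m^{5/4})$. At the other extreme, the subdivision of a complete bipartite graph shows that $(mn)^{2/3}$ is the right order when $n\asymp m^2$. In 1992, de Caen and Sz\'ekely~\cite{dCS92} conjectured that it is the wrong order everywhere in between (see also~\cite[Remark~15]{Neu01}).

\begin{conjecture}[de Caen--Sz\'ekely]\label{conj}
If $n=\omega(m^{5/4})$ and $n=o(m^2)$, then $\ex(m,n)=o((mn)^{2/3})$.
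\end{conjecture}

They proved this when $n$ lies in an interval just below $m^2$~\cite[Theorem~4]{dCS97}, where the problem is close to the $(6,3)$-theorem of Ruzsa and Szemer\'edi~\cite{RSz78}. As the lines get longer, the graph of collinear pairs of points becomes sparse and the triangle removal lemma soon stops giving information.

In this paper, we prove \cref{conj} whenever the average length of a line is $m^{o(1)}$. The proof rests on a new counting lemma for triangles in sparse graphs and uses no regularity lemma. We do not prove the conjecture in full. When $n\le m^{2-c}$ for a fixed $c>0$, we save only a constant factor.

\vspace{2mm}

\textit{Asymptotic notation.} The symbols $O$, $\Omega$, $o$ and $\omega$ have their usual meanings, and $f\asymp g$ means that both $f=O(g)$ and $f=\Omega(g)$. Most of our proofs argue by contradiction along a sequence of counterexamples. Implied constants may then depend on the sequence, but not on the position in it, and we pass to subsequences freely.

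\subsection{Bipartite graphs of girth eight}

Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$, there exists $\delta>0$ such that $\ex(m,n)\le\epsilon(mn)^{2/3}$ whenever $m^{2-\delta}\le n\le\delta m^2$.
\end{theorem}

A much shorter argument of the same kind shows that \cref{eq:moore} is not asymptotically tight anywhere in the range of \cref{conj}. This may be read as a version of Higman's inequality for geometries that are only approximately generalized quadrangles.

\begin{theorem}\label{thm:higman}
There exists $c>0$ such that $\ex(m,n)\le(1-c)(mn)^{2/3}$ whenever $c^{-1}m^{5/4}\le n\le cm^2$.
\end{theorem}

\begin{remark}
The exponent $5/4$ is best possible. A generalized quadrangle of order $(q,q^2)$ has $m\sim q^4$ points, $n\sim q^5$ lines and $(1+o(1))(mn)^{2/3}$ incidences.
\end{remark}

\emph{Related results.}
The case $m=n^{2/3}$ goes back to Erd\H{o}s~\cite{Erd79}, who conjectured that there are only $O(n)$ edges. This was disproved in~\cite{dCS92}. Lazebnik, Ustimenko and Woldar~\cite{LUW94} later gave a lower bound of order $n^{16/15}$, while \cref{eq:moore} gives the upper bound $(1+o(1))n^{10/9}$; see~\cite{DRT25} for a recent account. \cref{thm:higman} improves the latter to $(1-c)n^{10/9}$.

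\subsection{Hypergraphs of growing uniformity}

An $r$-graph is \emph{linear} if any two edges share at most one vertex. A \emph{triangle} in a linear $r$-graph consists of three edges that pairwise meet in three distinct vertices. By \cref{eq:moore}, a linear triangle-free $r$-graph on $m$ vertices has $O(m^2/r^3)$ edges, and the $(6,3)$-theorem improves this to $o(m^2/r^3)$ for each fixed $r\ge3$. Fox's bound~\cite{Fox11} for the removal lemma allows $r$ to grow like $e^{c\log^* m}$. \cref{thm:main} allows any subpolynomial growth.

\begin{corollary}\label{cor:hyper}
If $m\to\infty$ and $3\le r\le m^{o(1)}$, then every linear triangle-free $r$-graph on $m$ vertices has $o(m^2/r^3)$ edges.
\end{corollary}

\subsection{A sparse counting lemma for triangles}

The \emph{codegree} of two distinct vertices is their number of common neighbors. We deduce \cref{thm:main} from the following result.

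\begin{theorem}[Triangle counting lemma]\label{thm:count}
For every $L\ge1$ and $\epsilon>0$, there exists $\delta>0$ such that the following holds whenever $m^{-\delta}\le p\le\delta$. Let $G$ be an $m$-vertex graph with at least $pm^2/2$ edges such that
\begin{enumerate}
\item[(a)] every degree is at most $Lpm$,
\item[(b)] every codegree is at most $Lp^2m$, and
\item[(c)] every eigenvalue of the adjacency matrix is at least $-Lp^2m$.
\end{enumerate}
Then $G$ has at least $(1-\epsilon)p^3m^3/6$ triangles.
\end{theorem}

If the lower bound in (c) were $-o(p^2m)$, the conclusion would follow at once by summing the cubes of the eigenvalues. The point is that $L$ may be any constant. Conditions (a) and (c) alone do not then force a single triangle, as blow-ups of Alon's graphs~\cite{Alo94} show. Our next result, proved in \cref{sec:construction}, says that all three conditions together are also insufficient if $p$ is a fixed power of $m$.

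\begin{proposition}\label{prop:construction}
Let $k\ge1$ and let $q>4^k$ be a power of $2$. Set $m=q^{k+2}/2$ and $p=1/q$. There is a triangle-free $pm$-regular graph on $m$ vertices in which every codegree is at most $2^{2k+1}p^2m$ and every eigenvalue but the largest has absolute value at most $4p^2m$.
\end{proposition}

Thus the exponent $\delta$ in \cref{thm:count} must tend to zero as $L$ grows. To extend \cref{thm:main} to $n\le m^{2-c}$, one would have to use more about the geometry than (a)--(c).

\medskip

\emph{Related results.}
Many sparse counting lemmas assume a pseudorandom host graph, as in~\cite{CFZ14}. Conlon, Fox, Sudakov and Zhao~\cite{CFSZ21} count $5$-cycles without a host, by controlling the normalized codegree function instead, and we use that function in the same role. We study it through entrywise products of positive semidefinite matrices. These underlie the Krein conditions~\cite{CGS78}, which imply Higman's inequality, as well as Ihringer's bounds for approximately strongly regular graphs~\cite{Ihr23} and recent work of Jin, Milojevi\'c, Tomon and Zhang on the least eigenvalue~\cite{JMTZ25}.

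The task of describing a large spectrum whose higher moments grow slowly appears, for abelian groups, in the work of Bateman and Katz~\cite{BK12} on cap sets. High moments of codegrees are also central to the method of Kelley and Meka~\cite{KM23} and its matrix form~\cite{KLM24}. That method uses moments of order $\log(1/p)$, which in our setting are dominated by diagonal terms unless $\log m=\Omega(\log^2(1/p))$. We use only moments of bounded order. The averaging over tensor factors in \cref{lem:monogamy} is a standard idea in quantum information, where it is known as monogamy of entanglement (see, for example,~\cite{CKMR07}).

\section{Positive semidefinite kernels}\label{sec:kernels}

In this section, we set up a class of kernels that is closed under the operations we need and prove our main tool, \cref{lem:monogamy}.

\vspace{2mm}

\emph{Notation and conventions.}
Let $X$ be a finite set in which every point has mass $h>0$. Write $\mu$ for this measure, so that $\int\phi=h\sum_{x}\phi(x)$. All spaces are real. A \emph{kernel} is a symmetric function $F$ on $X\times X$, and $F_x$ denotes the function $F(x,\cdot)$. We regard $F$ as an operator on $L^2(X)$ and use $\circ$ for its action and for composition:
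\[
(F\circ\phi)(x)=\int F(x,y)\phi(y)\,dy,\qquad (E\circ F)(x,y)=\int E(x,z)F(z,y)\,dz.
\]
Products such as $EF$, $F^j$ and $E_xF_y$ are always \emph{pointwise}. We write $\ang{E,F}=\iint EF$, $\tr F=\int F(x,x)\,dx$, $\norm{F}_r$ for the norm in $L^r(X\times X)$ and $\norm{F}_\op$ for the operator norm. Thus $\norm{F}_2^2$ is the sum of the squares of the eigenvalues of $F$. We write $E\preceq F$ if $F-E$ is positive semidefinite. We use three standard facts.
\begin{enumerate}
\item[(P1)] If $0\preceq E\preceq E'$ and $0\preceq F\preceq F'$, then $0\preceq EF\preceq E'F'$ and $0\le\ang{E,F}\le\ang{E',F'}$. The first assertion is the Schur product theorem.
\item[(P2)] Every $F\succeq0$ is the \emph{Gram kernel} $\ang{v_x,v_y}$ of some vectors $v_x$. The map $T\phi=\int\phi(x)v_x\,dx$ satisfies $T^*T=F$. Taking tensor products of vectors multiplies their Gram kernels pointwise.
\item[(P3)] If $a_x$ and $b_x$ have Gram kernels $E$ and $F$, and $S$ is an operator, then $Y(x,y)=\ang{a_x,Sb_y}$ satisfies $\norm{Y}_2^2\le\norm{S}_\op^2\norm{E}_2\norm{F}_2$. This is H\"older's inequality for Schatten norms.
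\end{enumerate}

For the rest of this section and in \cref{sec:moment}, we work with a sequence of triples $(X,h,D)$, where $D$ is a real parameter, such that
\begin{equation}\label{eq:standing}
D\to\infty,\qquad 1\le\mu(X)=o(D),\qquad hD^j\to0\ \text{ for every fixed } j.
\end{equation}
The last condition makes diagonals negligible. That is, in an integral over boundedly many variables whose integrand has size at most $D^{O(1)}$, the terms in which two of the variables coincide contribute $o(1)$.

Call a kernel $F\succeq0$ \emph{tame} if $\norm{F}_2^2=O(D)$ and there is a kernel $\bar F\succeq F$ whose off-diagonal entries are $O(1)$ and whose diagonal entries are at most $D^{O(1)}$. We call $\bar F$ an \emph{envelope} of $F$. All entries of a tame kernel have size at most $D^{O(1)}$, but its off-diagonal entries need not be bounded. By (P1), if $F$ is tame and $0\preceq E\preceq O(1)F$, then $E$ is tame. In particular, $F\circ F$ is tame if $F$ is tame and $\norm{F}_\op=O(1)$.

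\begin{lemma}\label{lem:tame}
Let $E$ and $F$ be tame.
\begin{enumerate}
\item[(a)] The product $EF$ is tame.
\item[(b)] There is a constant $B$ such that, for each fixed $k\ge1$, eventually $\iint F^{2k}\le B^kD$.
\item[(c)] $\iint\abs{F}^r=O(D)$ for each fixed $r\ge2$, and $\iint\abs{EF}^r=O(D)$ for each fixed $r\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ bound the absolute values of the off-diagonal entries of $\bar F$. By (P1), for each fixed $j$,
\[
\iint E^2F^{2j}\le\ang{E^2,\bar F^{2j}}\le L^{2j}\norm{E}_2^2+o(1).
\]
Taking $j=1$ proves (a), with envelope $\bar E\bar F$, and taking $E=F$ proves (b). The first part of (c) holds because $\abs{F}^r\le F^2+F^{2k}$ when $2\le r\le2k$. The second then follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:diamond}
Let $E$, $F$ and $W$ be tame, with $\norm{E}_\op,\norm{F}_\op=O(1)$. Then the nonnegative function
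\[
Y(x,y)=\ang{E_xF_y,\,W\circ(E_xF_y)}
\]
satisfies $\iint Y^{2j}=O(D)$ for each fixed $j\ge1$.
\end{lemma}

\begin{proof}
Replacing $W$ by $\bar W$ can only increase $Y$. Setting the diagonal of $\bar W$ to zero then changes each value by at most $hD^{O(1)}$, which is negligible. The resulting function is
\[
Y'(x,y)=\ang{E_x\otimes E_x,\,S(F_y\otimes F_y)},
\]
where $S$ is the operator on $L^2(X\times X)$ that multiplies by the off-diagonal part of $\bar W$. Note that $\norm{S}_\op=O(1)$. Now $Y'(x,y)^j=\ang{E_x^{\otimes2j},S^{\otimes j}F_y^{\otimes2j}}$, and the two families of vectors here have the tame Gram kernels $(E\circ E)^{2j}$ and $(F\circ F)^{2j}$. The result follows from (P3).
\end{proof}

The next lemma concerns an operator that acts on one ``center'' and one of several interchangeable tensor factors. If it has a noticeable effect on one factor, then it must have a noticeable effect on several factors at once.

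\begin{lemma}[Monogamy]\label{lem:monogamy}
Let $C$ and $K$ be tame, with Gram vectors $c_x\in\cC$ and $v_x\in\cV$. Let $R$ be a symmetric operator on $\cC\otimes\cV$ with $0\preceq R\preceq I$, and suppose that
\[
\Gamma(x,y)=\ang{c_x\otimes v_x,\,R(c_y\otimes v_y)}
\]
satisfies $\iint\Gamma^4=\Omega(D)$. Fix $j\ge2$ and let $u_x=c_x\otimes v_x^{\otimes j}$. Write $R_a$ for $R$ acting on $\cC$ and the $a$-th copy of $\cV$. Then there is a tame kernel $W$ with $\iint\abs{W}^{4/3}=O(D)$ such that
\[
\iint W(x,y)\ang{u_x,R_1\cdots R_ju_y}\,dx\,dy=\Omega(D).
\]
\end{lemma}

\begin{proof}
Since $0\preceq\Gamma\preceq CK$, the kernel $\Gamma$ is tame. Let $k>j$ be a large constant and, for $0\le i\le k$, set
\[
b_i=\iint\Gamma^i(CK)^{2k-i}.
\]
By (P1), $b_0\ge b_1\ge\dots\ge b_k\ge\iint\Gamma^{2k}$. By \cref{lem:tame} and H\"older's inequality,
\[
b_0\le B^kD\qquad\text{and}\qquad\iint\Gamma^{2k}\ge\Big(\iint\Gamma^4\Big)^{k-1}\Big(\iint\Gamma^2\Big)^{-(k-2)}\ge\beta^kD,
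\]
where $B,\beta>0$ do not depend on $k$. Hence $b_{i+1}\ge\eta b_i$ for some $i<k$, where $\eta=\beta/B$. As $\eta$ does not depend on $k$, we may assume that $k\ge2j^2/\eta^j$.

Choose vectors $e_x$ with Gram kernel $\Gamma^iC^{2k-i-1}K^{k-i}$ and set
\[
\Psi=\int c_x\otimes v_x^{\otimes k}\otimes e_x\,dx.
\]
Then $\norm{\Psi}^2=b_i$ and $\ang{\Psi,R_a\Psi}=b_{i+1}$ for each $1\le a\le k$. The operator $\bar R=(R_1+\dots+R_k)/k$ is positive semidefinite, so Jensen's inequality shows that its $j$-th power satisfies $\ang{\Psi,\bar R^j\Psi}\ge\eta^jb_i$.

Expand the left side as an average of terms $\ang{\Psi,R_{a_1}\cdots R_{a_j}\Psi}$. At most a $j^2/k$ fraction of the terms have a repeated index, and each of these is at most $b_i$. The other terms are all equal, because $\Psi$ is invariant under permutations of the $k$ copies of $\cV$. Therefore,
\[
\ang{\Psi,R_1\cdots R_j\Psi}\ge\tfrac12\eta^jb_i\ge\tfrac12\eta^j\beta^kD.
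\]
The left side is the required integral with $W=\Gamma^iC^{2k-i-1}K^{2k-i-j}$, which has the stated properties by \cref{lem:tame}.
\end{proof}

When $R$ is a spectral projection and $j=2$, the conclusion is a weighted count of copies of $K_4$.

\begin{corollary}\label{cor:K4}
Let $C$ and $K$ be tame, and let $P$ be the kernel of the orthogonal projection onto a sum of eigenspaces of the operator $CK$. Suppose that $\norm{(CK)\circ P}_2^2=\Omega(D)$, and define
\begin{equation}\label{eq:Y}
Y(x,x')=\iint P(x,y)P(x',y')C(y,y')K(x',y)K(x,y')\,dy\,dy'.
\end{equation}
Then $\norm{Y}_2^2=O(D)$, and there is a tame $W$ with $\iint\abs{W}^{4/3}=O(D)$ and $\iint WY=\Omega(D)$.
\end{corollary}

\begin{proof}
Let $T\phi=\int\phi(x)\,c_x\otimes v_x\,dx$, so that $T^*T=CK$. Since $P$ commutes with the operator $CK$, the map $T$ sends the range and the null space of $P$ to orthogonal subspaces. Let $R$ be the orthogonal projection onto the first of these. Then
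\[
R(c_x\otimes v_x)=\int P(x,y)\,c_y\otimes v_y\,dy\qquad\text{and}\qquad\Gamma=(CK)\circ P.
\]
By \cref{lem:tame}(c),
\[
\Omega(D)=\norm{\Gamma}_2^2=\ang{CK,\Gamma}\le\norm{CK}_{4/3}\norm{\Gamma}_4=O(D^{3/4})\norm{\Gamma}_4,
\]
so $\iint\Gamma^4=\Omega(D)$ and \cref{lem:monogamy} applies with $j=2$. We have
\[
R_1u_x=\int P(x,y)\,c_y\otimes v_y\otimes v_x\,dy,\qquad R_2u_{x'}=\int P(x',y')\,c_{y'}\otimes v_{x'}\otimes v_{y'}\,dy',
\]
and so $\ang{u_x,R_1R_2u_{x'}}=Y(x,x')$. Finally, (P3) gives $\norm{Y}_2^2\le\norm{CK^2}_2^2=O(D)$.
\end{proof}

\section{A fourth moment estimate}\label{sec:moment}

This section contains the main step of the proof.

\begin{theorem}\label{thm:moment}
Assume \cref{eq:standing}. If $K$ is tame, $\norm{K}_\op=O(1)$ and $\tr K=O(D)$, then $\iint K^4=o(D)$.
\end{theorem}

To see why this should be true, consider the kernel $K=\sum_i1_{S_i}\otimes1_{S_i}$, where the $S_i$ are about $D$ sets of measure $1$ with small overlaps. Here $\phi\otimes\phi$ stands for the kernel $\phi(x)\phi(y)$. This $K$ has $\iint K^4=\Omega(D)$, but it has no envelope. Indeed, a typical point lies in many of the sets, and $X$ is so large that many points lie in the same long list of sets. We show that every counterexample to \cref{thm:moment} would contain a structure of this kind. The role of the sets is played by the functions measured by
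\[
\kappa(K)=\max\Big\{\int\phi^4:\ \phi\otimes\phi\preceq K\Big\}.
\]
If $K$ has Gram vectors $v_x$ and $\xi$ is a unit vector, then $\phi(x)=\ang{\xi,v_x}$ satisfies $\phi\otimes\phi\preceq K$. Hence, for every vector $\xi$,
\begin{equation}\label{eq:kappa}
\int\ang{\xi,v_x}^4\,dx\le\kappa(K)\norm{\xi}^4.
\end{equation}

\begin{proposition}\label{prop:heavy}
Suppose that $K$ is tame, $\norm{K}_\op=O(1)$, $\tr K=O(D)$ and $\iint K^4=\Omega(D)$. Then $\kappa(K)=\Omega(1)$ along a subsequence.
\end{proposition}

\begin{proof}
We apply \cref{lem:monogamy} three times. Fix Gram vectors $v_x\in\cV$ for $K$.

\medskip
\noindent\textbf{Step 1: the large eigenvalues of $K^2$.}
Let $P_\Lambda$ be the projection onto the eigenspaces of the pointwise square $K^2$ with eigenvalue greater than $\Lambda$. We claim that, for some constant $\Lambda$, eventually
\begin{equation}\label{eq:step1}
\norm{K^2\circ P_\Lambda}_2^2\le\tfrac12\norm{K^2}_2^2.
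\end{equation}
Otherwise, there is a subsequence along which \cref{eq:step1} fails with $\Lambda\to\infty$. Since $\norm{K^2}_2^2=\iint K^4=\Omega(D)$, we may apply \cref{cor:K4} with $C=K$ and $P=P_\Lambda$. In this case, $Y(x,x')=\ang{P_xK_{x'},K\circ(P_{x'}K_x)}$. As $K\succeq0$, we have
\[
\abs{Y(x,x')}\le\tfrac12\big(Y_0(x,x')+Y_0(x',x)\big),\qquad\text{where }\ Y_0(x,x')=\ang{P_xK_{x'},K\circ(P_xK_{x'})}.
\]
Using $P\circ P=P$ and $K\circ K\preceq\norm{K}_\op K$, we obtain
\[
\norm{Y}_1\le\iint Y_0=\ang{KP,K\circ K}\le\norm{K}_\op\ang{P,K^2}.
\]
Here $\ang{P,K^2}$ is the sum of the eigenvalues of $K^2$ that exceed $\Lambda$, which is at most $\norm{K^2}_2^2/\Lambda=o(D)$. Thus
\[
\iint WY\le\norm{W}_4\norm{Y}_{4/3}\le\norm{W}_4\norm{Y}_1^{1/2}\norm{Y}_2^{1/2}=o(D),
\]
contradicting \cref{cor:K4}. This proves the claim.

For the rest of the proof, let $C=K^2-K^2\circ P_\Lambda$. Then $0\preceq C\preceq K^2$, so $C$ is tame. Moreover, $\norm{C}_\op\le\Lambda$ and $\norm{C}_2^2=\Omega(D)$.

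\medskip
\noindent\textbf{Step 2: attaching a subspace to each point.}
We have $\ang{CK,K}=\ang{C,K^2}=\norm{C}_2^2=\Omega(D)$. Let $P$ now be the projection onto the eigenspaces of $CK$ with eigenvalue greater than $\theta$. The other eigenspaces contribute at most $\theta\tr K$ to $\ang{CK,K}$. So if $\theta>0$ is a small enough constant, then $\ang{(CK)\circ P,K}=\Omega(D)$, and hence $\norm{(CK)\circ P}_2^2=\Omega(D)$ by the Cauchy--Schwarz inequality. The kernel $P$ is tame, because $P\preceq\theta^{-1}CK$. Let $Y$ and $W$ be given by \cref{cor:K4}, and let $w_x$ be Gram vectors for $W$.

For each $y\in X$, define an operator $B_y\colon L^2(X)\to\cV$ and two vectors by
\[
B_y\phi=\int C(y,y')(P\circ\phi)(y')\,v_{y'}\,dy',\quad
\alpha_y=\int P(x,y)\,v_x\otimes w_x\,dx,\quad
\beta_y=\int K(x',y)\,P_{x'}\otimes w_{x'}\,dx'.
\]
Below, operators applied to $\alpha_y$ or $\beta_y$ act on the first tensor factor. Expanding and comparing with \cref{eq:Y} gives
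\begin{equation}\label{eq:alpha-beta}
\int\ang{\alpha_y,B_y\beta_y}\,dy=\iint WY=\Omega(D).
\end{equation}
By tameness,
\begin{equation}\label{eq:norms}
\int\norm{\alpha_y}^2\,dy=\ang{P,KW}=O(D),\qquad\int\norm{\beta_y}^2\,dy=\ang{K\circ K,PW}=O(D).
\end{equation}
Next, write
\[
B_y\beta_y=\int C(y,y')\,v_{y'}\otimes g_{y,y'}\,dy',\qquad\text{where }\ g_{y,y'}=\int K(y,x')P(y',x')\,w_{x'}\,dx'.
\]
The function $Y_1(y,y')=\norm{g_{y,y'}}^2=\ang{K_yP_{y'},W\circ(K_yP_{y'})}$ is of the form treated in \cref{lem:diamond}. By that lemma and (P2),
\begin{equation}\label{eq:Bbeta}
\int\norm{B_y\beta_y}^2\,dy\le\norm{K}_\op\iint C^2Y_1\le\norm{K}_\op\norm{C^2}_2\norm{Y_1}_2=O(D).
\end{equation}

For a constant $\tau>0$, let $Q_y$ be the projection onto the eigenspaces of $B_yB_y^*$ with eigenvalue greater than $\tau^2$. Then $\norm{(I-Q_y)B_y}_\op\le\tau$ and $Q_y\preceq\tau^{-2}B_yB_y^*$. By \cref{eq:norms}, replacing $B_y$ with $Q_yB_y$ changes the left side of \cref{eq:alpha-beta} by $O(\tau D)$, where the implied constant does not depend on $\tau$. So we may fix $\tau$ such that $\int\ang{Q_y\alpha_y,B_y\beta_y}\,dy=\Omega(D)$. By \cref{eq:Bbeta} and the Cauchy--Schwarz inequality,
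\begin{equation}\label{eq:Qalpha}
\int\norm{Q_y\alpha_y}^2\,dy=\Omega(D).
\end{equation}

\medskip
\noindent\textbf{Step 3: finding a large fourth moment.}
Let $K^{(y)}(x,x')=\ang{v_x,Q_yv_{x'}}$ and
\[
\Gamma(x,x')=\int P(x,y)P(x',y)K^{(y)}(x,x')\,dy.
\]
The left side of \cref{eq:Qalpha} equals $\ang{\Gamma,W}$. Since $\iint\abs{W}^{4/3}=O(D)$, H\"older's inequality gives $\iint\Gamma^4=\Omega(D)$.

The vectors $P_x\in L^2(X)$ have Gram kernel $P$. Identify $L^2(X)\otimes\cV$ with the space of functions from $X$ to $\cV$, and let $R$ be the projection that applies $Q_y$ to the value at $y$. Then $\Gamma(x,x')=\ang{P_x\otimes v_x,R(P_{x'}\otimes v_{x'})}$. Applying \cref{lem:monogamy} with $j=4$, we obtain a tame kernel $W'$ with
\[
\ang{W',Z}=\Omega(D),\qquad\text{where }\ Z(x,x')=\int P(x,y)P(x',y)K^{(y)}(x,x')^4\,dy.
\]
The kernel $Z$ is positive semidefinite, so we may replace $W'$ by its envelope and then discard the diagonal $x=x'$. Since $2\abs{P(x,y)P(x',y)}\le P(x,y)^2+P(x',y)^2$, it follows that
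\[
\iiint P(x,y)^2K^{(y)}(x,x')^4\,dx'\,dx\,dy=\Omega(D).
\]
By \cref{eq:kappa} with $\xi=Q_yv_x$, the integral of $K^{(y)}(x,x')^4$ over $x'$ is at most $\kappa(K)\norm{Q_yv_x}^4$. Since $B_y^*v_x=P\circ(C_yK_x)$, we also have
\[
\norm{Q_yv_x}^2\le\tau^{-2}\norm{B_y^*v_x}^2=\tau^{-2}Y_2(y,x),\qquad\text{where }\ Y_2(y,x)=\ang{C_yK_x,P\circ(C_yK_x)}.
\]
\cref{lem:diamond} applies to $Y_2$ because $\norm{C}_\op\le\Lambda$. Therefore,
\[
\Omega(D)\le\tau^{-4}\kappa(K)\iint P^2Y_2^2\le\tau^{-4}\kappa(K)\norm{P^2}_2\norm{Y_2^2}_2=O(D)\,\kappa(K).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \cref{thm:moment}]
Suppose that $\iint K^4=\Omega(D)$ along a subsequence. Let $N=\lfloor\gamma D\rfloor$ for a small constant $\gamma>0$. Starting from $K_0=K$, for $i=1,\dots,N$ choose $\phi_i$ attaining $\kappa(K_{i-1})$ and set $K_i=K_{i-1}-\phi_i\otimes\phi_i$.

The kernel $F=\sum_i\phi_i\otimes\phi_i$ has rank at most $N$ and satisfies $0\preceq F\preceq K$. Hence $\norm{F}_2^2\le N\norm{K}_\op^2$ and, by (P1),
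\[
\iint F^4\le\norm{F}_2\norm{F^3}_2\le\norm{F}_2\norm{K^3}_2=O(\gamma^{1/2}D),
\]
with an implied constant independent of $\gamma$. For small $\gamma$, we thus have $\norm{K_N}_4\ge\norm{K}_4/2$, so \cref{prop:heavy} applies to $K_N$. Since $K_N\preceq K_{i-1}$, we obtain, along a subsequence and uniformly in $i$,
\begin{equation}\label{eq:phi4}
\int\phi_i^4=\kappa(K_{i-1})\ge\kappa(K_N)=\Omega(1).
\end{equation}

Fix constants $L,a\ge1$ such that the off-diagonal entries of $\bar K$ are at most $L$ and the diagonal entries are at most $D^a$. For every nonempty $S\subseteq X$, averaging $F\preceq\bar K$ over $S\times S$ gives
\begin{equation}\label{eq:average}
\sum_{i=1}^N\Big(\frac1{\abs{S}}\sum_{x\in S}\phi_i(x)\Big)^2\le L+\frac{D^a}{\abs{S}}.
\end{equation}
In particular, each of the sets $\{\phi_i>2\sqrt L\}$ and $\{\phi_i<-2\sqrt L\}$ has at most $D^a$ points. As $\phi_i^2\le D^a$ everywhere, these sets contribute $o(1)$ to $\int\phi_i^4$. Since $\int\phi_i^2\le\norm{K}_\op$, the points with $\abs{\phi_i}<\eta$ contribute $O(\eta^2)$. So \cref{eq:phi4} yields a constant $\eta>0$ such that $\mu(\{\abs{\phi_i}\ge\eta\})=\Omega(1)$, uniformly in $i$.

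Call $i$ \emph{heavy} at $x$ if $\abs{\phi_i(x)}\ge\eta$. The average number of heavy indices at a point is $\Omega(N/\mu(X))$, which tends to infinity by \cref{eq:standing}. Fix an integer $r>(L+1)/\eta^2$. Eventually, at least $\abs{X}/N$ points have at least $r$ heavy indices. For each such point, record $r$ of them together with the signs of the corresponding values $\phi_i(x)$. Some set $S$ of at least $\abs{X}/(N(2N)^r)$ points has a common record. Since $\abs{X}\ge1/h$, we eventually have $\abs{S}\ge D^a$, and then \cref{eq:average} gives $r\eta^2\le L+1$, a contradiction.
\end{proof}

\section{Counting triangles}\label{sec:count}

\begin{proof}[Proof of \cref{thm:count}]
If the theorem fails for some $L$ and $\epsilon$, then there is a sequence of counterexamples with $p\to0$ and $p=m^{-o(1)}$. Let $X=V(G)$, $h=1/(p^2m)$ and $D=p^{-3}$. Then $\mu(X)=p^{-2}$, so \cref{eq:standing} holds.

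Let $A$ be the $\{0,1\}$-valued adjacency kernel of $G$. Write $\lambda_1\ge\lambda_2\ge\cdots$ for its eigenvalues as an operator on $L^2(X)$, which are $h$ times those of the adjacency matrix, and $\psi_i$ for corresponding orthonormal eigenfunctions. Then $\lambda_1\ge1/p$, and $\lambda_i\ge-L$ for all $i$ by (c). If $G$ has $T$ triangles, then $\sum_i\lambda_i^3=6h^3T\le(1-\epsilon)D$. As $\lambda_1^3\ge D$, it follows that
\[
\sum_{\lambda_i<0}\abs{\lambda_i}^3\ge\epsilon D.
\]

Define
\begin{equation}\label{eq:K}
K=\sum_{\lambda_i<0}\lambda_i^2\,\psi_i\otimes\psi_i,
\end{equation}
so that $0\preceq K\preceq A\circ A$. By (a) and (b), the entries of $A\circ A$ are at most $L/p$ on the diagonal and at most $L$ off it. Moreover,
\[
\norm{K}_\op\le L^2,\qquad\tr K\le\tr(A\circ A)=\iint A\le LD,\qquad\norm{K}_2^2\le\norm{K}_\op\tr K\le L^3D.
\]
Thus $K$ is tame, and \cref{thm:moment} gives $\norm{K}_4=o(D^{1/4})$. But then
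\[
\epsilon D\le-\ang{A,K}\le\Big(\iint A\Big)^{3/4}\norm{K}_4=o(D),
\]
a contradiction.
\end{proof}

\section{Graphs of girth eight}\label{sec:girth}

Throughout this section, $H$ is a bipartite graph without $C_4$ or $C_6$, with $m$ points, $n\ge m$ lines and $e(H)$ edges. Set
\[
s=(m^2/n)^{1/3}\qquad\text{and}\qquad t=(n^2/m)^{1/3}.
\]
Then $s\le t$, $sn=tm=(mn)^{2/3}$ and $s^2t=m$. These are the average degrees of lines and of points in a graph with $(mn)^{2/3}$ edges. The condition $n=o(m^2)$ says that $s\to\infty$, and $n=\omega(m^{5/4})$ says that $t/s^2\to\infty$.

\begin{lemma}\label{lem:clean}
Suppose that $s\ge2$ and $M\ge1$. By deleting $O(M^{-2/3}sn+n)$ edges of $H$, we can ensure that all points have degree at most $Mt$ and all lines have degree at most $Ms$.
\end{lemma}

\begin{proof}
By \cref{eq:moore}, $e(H)\le2sn=2tm$. So at most $2m/M$ points have degree greater than $Mt$. By \cref{eq:moore} again, they meet at most $(2/M)^{2/3}sn+2n$ edges. The same argument applies to the lines.
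\end{proof}

The \emph{collinearity graph} $G$ of $H$ has the points as its vertices, with two points adjacent if they lie on a common line.

\begin{lemma}\label{lem:collinear}
Suppose that all points have degree at most $t'$ and all lines have degree at most $s'\le t'$. Then $G$ has maximum degree at most $s't'$, codegrees at most $t'$, eigenvalues at least $-t'$ and at most $ns'^3/6$ triangles. If $e=e(H)$, then $G$ has at least $e(e/n-1)/2$ edges.
\end{lemma}

\begin{proof}
The degree bound is clear. Since $H$ has no $C_4$, each edge of $G$ lies in exactly one line, and the edge count follows by convexity. Since $H$ has no $C_6$, each triangle of $G$ lies in a line. This bounds the number of triangles and shows that adjacent points have codegree at most $s'$. If $x$ and $y$ are not adjacent, then each line through $x$ contains at most one neighbor of $y$, as two would give a triangle not contained in a line. So their codegree is at most $t'$. Finally, the adjacency matrix of $G$ is $JJ^{\mathsf T}-\Delta$, where $J$ is the point--line incidence matrix and $\Delta$ is the diagonal matrix of the degrees of the points in $H$.
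\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Otherwise, there are $0<\epsilon<1$ and a sequence of graphs $H$ with $e(H)>\epsilon sn$, $s\to\infty$ and $s=m^{o(1)}$. Apply \cref{lem:clean} with a large constant $M=M(\epsilon)$, retaining at least $\epsilon sn/2$ edges. By \cref{lem:collinear}, the collinearity graph $G$ eventually has at least $\epsilon^2s^2n/16=pm^2/2$ edges, where $p=\epsilon^2/(8s)$.

Since $pm=\epsilon^2st/8$ and $p^2m=\epsilon^4t/64$, the same lemma shows that $G$ satisfies (a)--(c) of \cref{thm:count} with $L=64M^2/\epsilon^4$. Also, $p\to0$ and $p=m^{-o(1)}$. So $G$ has $\Omega(p^3m^3)=m^{3-o(1)}$ triangles. But it has at most $n(Ms)^3=M^3m^2$ triangles, a contradiction.
\end{proof}

\begin{proof}[Proof of \cref{cor:hyper}]
Suppose that, for some $\epsilon>0$, there is a sequence of such $r$-graphs with $n=\lceil\epsilon m^2/r^3\rceil$ edges. If $r$ is bounded along a subsequence, then replacing each edge by three of its vertices gives a linear triangle-free $3$-graph with $\Omega(m^2)$ edges. This contradicts the theorem of Ruzsa and Szemer\'edi~\cite{RSz78} that such a $3$-graph has $o(m^2)$ edges. So $r\to\infty$, whence $n=o(m^2)$ and $n=m^{2-o(1)}$. The incidence graph has no $C_4$ or $C_6$ and has $rn\ge\epsilon^{1/3}(mn)^{2/3}$ edges, contradicting \cref{thm:main}.
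\end{proof}

We now turn to \cref{thm:higman}. Its proof needs only one application of the Schur product theorem and does not use \cref{eq:standing}.

\begin{proof}[Proof of \cref{thm:higman}]
Otherwise, by \cref{eq:moore}, there is a sequence of graphs $H$ with $s\to\infty$, $t/s^2\to\infty$ and $e(H)=(1+o(1))sn$.

We first make $H$ almost biregular, using the entropy form of the Moore bound as in~\cite{Hoo02}. Apply \cref{lem:clean} with $M=\sqrt s$, which deletes $o(sn)$ edges. Let $e$ be the number of remaining edges and let $d$ denote degrees. There are at most $mn$ paths of length three, so
\[
\sum_{x\ell\in E(H)}d(x)d(\ell)\le mn+2Mte=(1+o(1))mn.
\]
Let $\sigma$ and $\sigma'$ be the relative entropies of the distributions $d(x)/e$ and $d(\ell)/e$ with respect to the uniform distributions on points and on lines. By Jensen's inequality,
\[
\log\frac{e^2}{mn}+\sigma+\sigma'=\frac1e\sum_{x\ell\in E(H)}\log\big(d(x)d(\ell)\big)\le\log\frac{mn}{e}+o(1).
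\]
As $e^3=(1+o(1))(mn)^2$, we get $\sigma,\sigma'=o(1)$. By Pinsker's inequality, $\sum_x\abs{d(x)-e/m}$ and $\sum_\ell\abs{d(\ell)-e/n}$ are both $o(e)$. After deleting $o(e)$ more edges, we may therefore apply \cref{lem:collinear} with $s'=(1+o(1))s$ and $t'=(1+o(1))t$.

Let $X$ be the set of points, $h=1/t$ and $D=s^3$, so that $\mu(X)=s^2$. Let $A$ be the adjacency kernel of the collinearity graph, with eigenvalues $\lambda_i$, and define $K$ by \cref{eq:K}. The maximum and average degrees of this graph are both $(1+o(1))st$. Thus
\[
\norm{A}_2^2=\iint A=(1+o(1))D,\qquad\lambda_1\ge(1-o(1))s,\qquad\min_i\lambda_i\ge-1-o(1),
\]
while the bound on the number of triangles gives
\begin{equation}\label{eq:fewtri}
\ang{A,A\circ A}=\sum_i\lambda_i^3=O(ns^3/t^3)=O(s^4/t)=o(D).
\end{equation}
It follows that $\ang{A,K}\le-(1-o(1))D$ and $\norm{K}_2^2\le(1+o(1))\norm{A}_2^2=(1+o(1))D$. Hence $\norm{A+K}_2^2=o(D)$. Since $A$ is $\{0,1\}$-valued,
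\begin{equation}\label{eq:K2A}
\norm{K^2-A}_1\le\norm{K+A}_2\norm{K-A}_2=o(D).
\end{equation}

We estimate $\ang{K^2,A\circ A}$ in two ways. The off-diagonal entries of $A\circ A$ lie between $0$ and $1+o(1)$, so they contribute $o(D)$ by \cref{eq:fewtri,eq:K2A}. The diagonal entries of $K$ and of $A\circ A$ are $O(s)$, so the diagonal contributes $O(h\mu(X)s^3)=O(Ds^2/t)=o(D)$. Thus $\ang{K^2,A\circ A}=o(D)$.

On the other hand, let $b=A\circ(1/s)$, where $1/s$ is the constant function of norm one. Then $b\otimes b\preceq A\circ A$. The value $b(x)$ is the degree of $x$ in the collinearity graph divided by $st$, so $0\le b\le1+o(1)$ and $\int\abs{b-1}=o(s^2)$. Since $\int A(x,y)\,dy=O(s)$ for every $x$, we get $\ang{A,b\otimes b}=\iint A+o(D)$. By (P1) and \cref{eq:K2A},
\[
\ang{K^2,A\circ A}\ge\ang{K^2,b\otimes b}\ge\ang{A,b\otimes b}-o(D)=(1-o(1))D,
\]
a contradiction.
\end{proof}

\section{A construction}\label{sec:construction}

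The graphs in \cref{prop:construction} are built from a linear space of symmetric bilinear forms of high rank, of the kind introduced by Delsarte and Goethals~\cite{DG75}.

\begin{proof}[Proof of \cref{prop:construction}]
Let $\Tr\colon\FF_q\to\FF_2$ be the trace and let $U=\{u\in\FF_q:\Tr u=1\}$. Let $\cL$ be the group of maps
\[
\ell(w)=a_0w+\sum_{i=1}^k\big(a_iw^{2^i}+(a_iw)^{2^{-i}}\big),\qquad a_0,\dots,a_k\in\FF_q.
\]
Unless all the $a_i$ vanish, $\ell(w)^{2^k}$ is a nonzero polynomial of degree at most $4^k<q$. So $\abs{\cL}=q^{k+1}$, and each nonzero $\ell\in\cL$ has at most $4^k$ roots. We have
\begin{equation}\label{eq:form}
\Tr(b\,\ell(w))=\Tr\Big(a_0bw+\sum_{i=1}^ka_i(bw^{2^i}+b^{2^i}w)\Big)=\Tr(w\,\ell(b)).
\end{equation}
Define characters of $\cL$ by $\chi_{w,b}(\ell)=(-1)^{\Tr(b\ell(w))}$. By \cref{eq:form}, $\chi_{w,b}$ determines $bw$ and $bw(b+w)$. Therefore, if $b,w\ne0$, then $\chi_{w,b}$ is nontrivial and determines the unordered pair $\{w,b\}$.

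Our graph has vertex set $U\times\cL$, of size $m=q^{k+2}/2$. Join $(u,\ell)$ and $(u',\ell')$ if
\[
\ell(u')+\ell'(u)=1.
\]
There are no loops, as the characteristic is $2$. For $u\in U$, the value $\ell'(u)$ is equidistributed as $\ell'$ ranges over $\cL$, so the graph is regular of degree $m/q$.

Suppose that $(u_i,\ell_i)$, $i=1,2,3$, form a triangle. Multiply the equation of each edge by the first coordinate of the opposite vertex, take traces and add. The left sides cancel in pairs by \cref{eq:form}, whereas the right sides sum to $\Tr u_1+\Tr u_2+\Tr u_3=1$. So the graph is triangle-free.

A common neighbor $(w,\ell'')$ of distinct vertices $(u,\ell)$ and $(u',\ell')$ satisfies $\ell''(u)=1+\ell(w)$ and $\ell''(u')=1+\ell'(w)$. If $u\ne u'$, then $\chi_{u,b}=\chi_{u',b'}$ only for $(b,b')=(0,0)$ and $(u',u)$. Hence the image of $\ell''\mapsto(\ell''(u),\ell''(u'))$ has index $2$ in $\FF_q^2$, and the codegree is at most $2\abs{U}\abs{\cL}/q^2=2p^2m$. If $u=u'$, then $w$ is a root of $\ell+\ell'$, and the codegree is at most $4^k\abs{\cL}/q=2^{2k+1}p^2m$.

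Finally, let $f$ be a real function on the vertices with sum zero, and put $\hat f_u(\chi)=\sum_\ell f(u,\ell)\chi(\ell)$. The quadratic form of the adjacency matrix takes the value
\[
\frac1q\sum_{b\in\FF_q}\sum_{u,u'\in U}(-1)^{\Tr b}\,\hat f_u(\chi_{u',b})\,\hat f_{u'}(\chi_{u,b})
\]
at $f$. The terms with $b=0$ sum to zero. Each character equals $\chi_{u',b}$ for at most two pairs $(u',b)$ with $b\ne0$. So, by the Cauchy--Schwarz inequality and Parseval's identity, the remaining terms have total absolute value at most $(2\abs{\cL}/q)\sum f^2=4p^2m\sum f^2$.
\end{proof}

\end{document}
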